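\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mz}{{\mathbb Z}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Vi}{V_{\rm in}}
\newcommand{\Vo}{V_{\rm out}}
\newcommand{\vo}{v_{\rm out}}
\newcommand{\Err}{{\rm Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

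\begin{document}

\title[Eigenvalues of operators with random phases]{On the distribution of eigenvalues of non-selfadjoint operators with random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lieb--Thirring inequality and a matching Weyl law for complex potentials with prescribed modulus and independent random phases. The summability exponent is half of the optimal deterministic one. For potentials on $\mz^d$, $d\ge2$, which decay like $|n|^{-\alpha}$ with $\alpha<1/2$, we find the exact almost sure asymptotics of the number of eigenvalues near the essential spectrum. On $\mr^d$, averaging over a single phase gives the Demuth--Hansmann--Katriel inequality for all positive Lieb--Thirring exponents.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the way in which the eigenvalues of a typical non-selfadjoint perturbation of a selfadjoint operator approach the essential spectrum. For selfadjoint Schr\"odinger operators this is described by two results which fit together, the Lieb--Thirring inequality and Weyl's law. Non-selfadjoint counterparts of the first were found in \cite{FLLS,BGK,DHK0,DHK}. Hansmann \cite{H} then proved that, for bounded $A=A^*$ and $p>1$,
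\begin{equation}\label{eq:han}
\sum_{\lambda\in\sigma_{disc}(A+V)}\dist(\lambda,\sigma(A))^p\le C_p\Tr|V|^p .
\end{equation}
The exponent on the left cannot be lowered, even for Jacobi operators \cite{BS}. But a bound of this kind sees only the modulus of a potential, and must allow for the worst choice of its phases. We fix the modulus and choose the phases at random. The eigenvalues then lie much closer to $\sigma(A)$, and there is again an inequality with a matching asymptotic law.\\

Following Demuth, Hansmann and Katriel \cite{DHK0}, we apply Jensen's identity to a perturbation determinant. What the random phases provide is a lower bound for the mean logarithm of this determinant. Section \ref{sec:det} contains two such bounds. The first is elementary and suffices for inequalities. The second turns out to be asymptotically exact.\\

In Section \ref{sec:bounded}, $V$ is diagonal with independent, rotation invariant entries $V_n$, and the spectral measures of $A$ in the eigenvectors of $V$ have densities bounded by a function $\rho$. We show that, for $p>1$,
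\begin{equation}\label{eq:first}
\EE\sum_{\lambda\in\sigma_{disc}(A+V)}\dist(\lambda,\sigma(A))^p\le C_p\int_\mr\rho(E)^{p+1}dE\ \sum_n\EE|V_n|^{2p},
\end{equation}
where $C_p$ depends only on $p$.\\

In Section \ref{sec:asym}, $A$ is the discrete Laplacian on $\mz^d$, $d\ge2$, and $\rho$ is its density of states. We show that if $|V_n|$ is small and varies slowly, then the eigenvalues are distributed as if each site $n$ contributed one eigenvalue, spread uniformly over the region
\[
|\Im\lambda|<\pi\rho(\Re\lambda)\,|V_n|^2 .
\]
In this limit (\ref{eq:first}) becomes an equality, with $\pi^p/(p+1)$ in place of $C_p$. For the fixed potential $V_n=|n|^{-\alpha}e^{i\theta_n}$, $0<\alpha<\frac12$, and $q=d/(2\alpha)$ we obtain
\begin{equation}\label{eq:second}
\lim_{\delta\to0}\delta^q\,\#\{\lambda:\Re\lambda\in J,\ \dist(\lambda,\sigma(A))>\delta\}=\frac{\pi^q\,|B_1|}{q+1}\int_J\rho(E)^{q+1}dE ,
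\end{equation}
where $B_1$ is the unit ball of $\mr^d$. The limit holds in mean for every interval $J$, and almost surely away from the critical energies. By comparison, (\ref{eq:han}) bounds this number only by $O(\delta^{-2q-\eps})$.\\

In Section \ref{sec:unbounded} we turn to $L^2(\mr^d)$ and average over just one phase. For $s>d/2$ and all $\gamma>0$ (with $\gamma\ge\frac12$ if $d=1$) we prove
\begin{equation}\label{eq:third}
\int_0^{2\pi}\sum_{\lambda\in\sigma_{disc}(-\Delta+e^{i\theta}V)}\frac{\dist(\lambda,[0,\infty))^{\gamma+s}}{|\lambda|^s}\,d\theta\le C\int_{\mr^d}|V|^{\gamma+d/2}dx .
\end{equation}
For $\gamma\ge1$ this holds without averaging \cite{FLLS,DHK}. Cuenin and Frank \cite[Question 1]{CF} asked about $\gamma<1$. Inequality (\ref{eq:third}) answers their question in the mean, though not for a prescribed $\theta$.\\

That a random potential acts like its square goes back, for real decaying potentials, to Bourgain \cite{Bo}. Cuenin and Merz \cite{CM1,CM2} carried this over to complex potentials on $\mr^d$. They bound single eigenvalues for $V\in L^r$, $r<d+1$, and eigenvalue sums under pointwise decay faster than $|x|^{-1/2}$. These are upper bounds, and they do not reach the range of (\ref{eq:second}). In the probabilistic Weyl laws of Hager and Sjöstrand (see \cite{Sj}, where complex symmetry also plays a role) the noise is so small that it does not enter the limit, whereas here it determines the limit. For a related model, the density of complex eigenvalues was computed by non-rigorous field theory in \cite{IS}. Our local density is the small variance limit of the Brown measure of a selfadjoint element plus a free circular one, which Ho and Zhong \cite{HZ} found by the Hamilton--Jacobi method of \cite{DHKe}. We borrow this method in Lemma \ref{lem:upper}. The same lemma uses an idea of Black, Drogin and Hern\'andez \cite{BDH}, who derive concentration of the Green function of the selfadjoint Anderson model from an $\ell^4$ bound.\\

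Section \ref{sec:counter} shows that (\ref{eq:second}) breaks down when $\alpha$ passes $\frac12$. We do not treat $\alpha=\frac12$, nor the asymptotics for $d=1$.

\section{Preliminaries}

We write $s_j(K)$ for the singular values of $K$ and $\|K\|_q$ for its norm in the Schatten class $\mathbf S_q$. For random $K$ we put $\tn{K}_q=(\EE\|K\|_q^q)^{1/q}$. Eigenvalues are always repeated according to their algebraic multiplicity. Off the unperturbed spectrum they are the zeroes of the perturbation determinant, with the same multiplicities. For this, and for the inequalities of Weyl, Horn, Ky Fan and Kato--Seiler--Simon, see \cite{GK,Si}. The notation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on parameters that have been fixed, and $O(\delta^\infty)$ means $O(\delta^k)$ for every $k$.

If some power of $K$ is compact and $\mu_j(K)$ are its non-zero eigenvalues, we set
\[
M(K)=\sum_j\log_+|\mu_j(K)| .
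\]
Suppose that $K=K_0+K_1+\dots+K_m$ with $\|K_0\|\le\frac12$. If $k$ eigenvalues lie outside the unit disk, then the inequalities of Weyl and Ky Fan give
$M(K)\le\sum_{j\le k}(|\mu_j|-1)\le\sum_{i=1}^m\sum_{j\le k}(s_j(K_i)-\frac1{2m})$. Hence, for any $r_i\ge1$,
\begin{equation}\label{eq:weyl}
M(K)\le\sum_{i=1}^m(2m)^{r_i-1}\|K_i\|_{r_i}^{r_i}.
\end{equation}
For matrices $T,\Theta$ with $\|T\|\le1$ and $\operatorname{rank}\Theta\le r$ we have $s_{r+1}(T+\Theta)\le1$, so that
\begin{equation}\label{eq:rank}
|\det(T+\Theta)|\le(1+\|\Theta\|)^r .
\end{equation}
In particular, a perturbation of rank $r$ changes $\log|\det X|$ by $O(r\log\frac1\delta)$, provided that the perturbation and the inverses of both matrices are bounded by a power of $1/\delta$. We also use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: if $Z$ is a function of independent variables and $Z_m$ is any function of all but the $m$-th of them, then $\Var Z\le\sum_m\EE(Z-Z_m)^2$.

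Let $A$ be a bounded selfadjoint operator and $(e_n)$ an orthonormal system. A sequence $(V_n)$ is identified with the operator $V=\sum_nV_n\langle\cdot,e_n\rangle e_n$.

\begin{lemma}\label{lem:kh}
Let $\mu$ be a measure which dominates the spectral measures of $A$ in all the vectors $e_n$. Let the $V_n$ be independent and symmetric, with $|V_n|\le v_n$. Then, for $2\le q<\infty$ and bounded functions $f,g$,
\begin{align*}
\tn{f(A)Vg(A)}_q&\le C_q\big(\|f(A)v\|_q\|g\|_{L^2(\mu)}+\|f\|_{L^2(\mu)}\|vg(A)\|_q\big)\\
&\le C_q\|v\|_{\ell^q}\big(\|f\|_{L^q(\mu)}\|g\|_{L^2(\mu)}+\|f\|_{L^2(\mu)}\|g\|_{L^q(\mu)}\big).
\end{align*}
\end{lemma}

\begin{proof}
For independent random signs $\eps_n$, Lust-Piquard's inequality \cite{LP} states that
\[
\tn{\textstyle\sum\eps_nT_n}_q\le C_q\big(\|(\textstyle\sum T_nT_n^*)^{1/2}\|_q+\|(\textstyle\sum T_n^*T_n)^{1/2}\|_q\big).
\]
We apply it, for fixed $V$, to $T_n=V_n\langle\cdot,g(A)^*e_n\rangle f(A)e_n$. We have $\sum T_nT_n^*\le\|g\|_{L^2(\mu)}^2f(A)v^2f(A)^*$, and similarly for $\sum T_n^*T_n$. This gives the first bound. The second follows from the Lieb--Thirring trace inequality \cite{Ar}, by which $\|f(A)v\|_q^q\le\Tr v^{q/2}|f(A)|^qv^{q/2}$.
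\end{proof}

\section{Some results on averaged determinants}\label{sec:det}

Jensen's identity bounds the number of zeroes in a disk only if the function is not too small at the centre. After averaging over a phase, this holds at every point.

\begin{lemma}\label{lem:jensen}
Let $K(z)$ be analytic with values in $\mathbf S_k$ near the disk $|z-w|\le3t$. Let $n_\theta$ be the number of zeroes of $F_\theta(z)={\det}_k(I+e^{i\theta}K(z))$ in $|z-w|<t$. Then, with an absolute constant $C$,
\[
\int_0^{2\pi}n_\theta\,d\theta\le\frac C{t^2}\int_{|z-w|<3t}M(K(z))\,d^2z .
\]
\end{lemma}

\begin{proof}
The mean of $\log|1+e^{i\theta}\mu|$ over $\theta$ is $\log_+|\mu|$, and the logarithms of the regularizing factors have mean zero. So the mean of $\log|F_\theta(z)|$ is $M(K(z))$. For all but finitely many $\theta$ we have $F_\theta(w)\ne0$, and then, for $2t\le r\le3t$,
\[
n_\theta\log2\le\frac1{2\pi}\int_0^{2\pi}\log|F_\theta(w+re^{i\phi})|\,d\phi-\log|F_\theta(w)| .
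\]
We integrate over $\theta$, use $M(K(w))\ge0$, and average over $r$.
\end{proof}

For a sharper lower bound, let $X=X^t$ be a complex symmetric $N\times N$ matrix and $s\ge0$ a diagonal matrix. We put
\[
\bM(s,X)=\begin{pmatrix}s&X\\-X^*&s\end{pmatrix},\qquad\bG=\bM(s,X)^{-1},
\]
and write $\bG_{nm}$ for the $2\times2$ matrix formed by the $(n,m)$ entries of the four blocks of $\bG$. If $s=\eta$ is a scalar, then $\det\bM(\eta,X)=\det(\eta^2+X^*X)$ and $\|\bG\|\le1/\eta$.

For $s>0$ the determinant is positive, and the diagonal blocks of $\bG$ are $(s+Xs^{-1}X^*)^{-1}$ and $(s+X^*s^{-1}X)^{-1}$. Since $X=X^t$, they are transposes of each other. Each off-diagonal block is minus the adjoint of the other. Therefore
\[
\bG_{nn}=\begin{pmatrix}g_n&-h_n\\ \overline{h_n}&g_n\end{pmatrix},\qquad g_n>0 .
\]
If we add $\sigma\ge0$ to $s_n$ and $w\in\mc$ to $X_{nn}$, then $\det\bM$ is multiplied by
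\begin{equation}\label{eq:site}
\det\left(I+\bG_{nn}\begin{pmatrix}\sigma&w\\-\overline w&\sigma\end{pmatrix}\right)=1+2g_n\sigma+2\Re(\overline{h_n}w)+(g_n^2+|h_n|^2)(\sigma^2+|w|^2).
\end{equation}
This is a positive multiple of $(a+\sigma)^2+|b+w|^2$, where $(a,b)=(g_n,h_n)/(g_n^2+|h_n|^2)$.

\begin{lemma}\label{lem:lower}
Let $X=X^t$ and $W=\operatorname{diag}(w_n\zeta_n)$, where $w_n\ge0$ and the $\zeta_n$ are independent and uniformly distributed on the unit circle. Then, for every diagonal $s\ge0$ which vanishes where $w$ does,
\[
\EE\log|\det(X+W)|^2\ge\log\det\bM(s,X)-\sum_{w_n>0}\frac{s_n^2}{w_n^2}.
\]
\end{lemma}

\begin{proof}
We first show that, for $a,w>0$, $b\in\mc$ and $\sigma\ge0$,
\begin{equation}\label{eq:scalar}
\EE\log(a^2+|b+w\zeta|^2)\ge\log\big((a+\sigma)^2+|b|^2\big)-\sigma^2/w^2 .
\end{equation}
We may take $w=1$. Let $Z>\max(1,|b|^2)$ be the larger root of $(Z-1)(Z-|b|^2)=a^2Z$. Then $a^2+|b+\zeta|^2=Z|1+\overline b\zeta/Z|^2$, so the left side of (\ref{eq:scalar}) equals $\log Z$. By the Cauchy--Schwarz inequality,
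\[
(a+\sigma)^2=\Big(\sqrt{1-1/Z}\,\sqrt{Z-|b|^2}+\sqrt{1/Z}\,\sqrt Z\sigma\Big)^2\le Z-|b|^2+Z\sigma^2 .
\]
Thus $(a+\sigma)^2+|b|^2\le Z(1+\sigma^2)$, which proves (\ref{eq:scalar}).

Now let $\eta>0$. We pass from $\bM(\eta,X+W)$ to $\bM(\eta+s,X)$ one index at a time, removing $w_n\zeta_n$ and inserting $s_n$. By (\ref{eq:site}) and (\ref{eq:scalar}), applied with the other phases fixed, the $n$-th step increases $\EE\log\det\bM$ by at most $s_n^2/w_n^2$. The lemma follows by monotone convergence as $\eta\to0$.
\end{proof}

We shall also need that, for every $s\ge0$,
\begin{equation}\label{eq:inv}
\Im X\le-y<0\quad\Longrightarrow\quad\|\bM(s,X)^{-1}\|\le1/y .
\end{equation}
Indeed, the real part of $i\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\bM(s,X)$ is $(-\Im X)\oplus(-\Im X)$.

\section{Mean eigenvalue estimates for bounded operators}\label{sec:bounded}

Let $A$ be bounded and selfadjoint, let $(e_n)$ be orthonormal, and let $\rho\ge0$ be a function such that
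\[
\langle1_J(A)e_n,e_n\rangle\le\int_J\rho(E)\,dE\qquad\text{for all $n$ and all Borel sets $J$.}
\]
We denote the centred maximal function of $\rho$ by $\rho^*$. Let $B=A+V$, where the $V_n$ are independent, have rotation invariant distributions, and tend to zero almost surely. For exponents $1<a<b$ we put
\[
\psi(x)=\min(x^a,x^b).
\]

\begin{lemma}\label{lem:M}
Let $\delta=\dist(z,\sigma(A))>0$, and suppose that $\int_{|x-z|<u}\rho(x)dx\le\varkappa u$ for all $u\ge\delta$. Let $V_n=v_n\zeta_n$, where $v$ is a finitely supported sequence and the $\zeta_n$ are as in Lemma \ref{lem:lower}. Then
\[
\EE\,M\big(V(A-z)^{-1}\big)\le C_{a,b}\,\varkappa\delta\sum_n\psi\big(\varkappa|v_n|^2/\delta\big).
\]
\end{lemma}

\begin{rem}
A direct use of Lemma \ref{lem:kh} loses powers of $\log\delta$. The block matrix in the proof serves to avoid this loss.
\end{rem}

\begin{proof}
For $k\ge0$ let $\chi_k$ be the indicator function of $\{x\in\mr:2^k\delta\le|x-z|<2^{k+1}\delta\}$. Let $f_k(x)=\chi_k(x)(x-z)^{-1/2}$, with any measurable choice of the root, and put
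\[
K_{kl}(v)=f_k(A)Vf_l(A),\qquad K^+(v)=\sum_{k\le l}K_{kl}(v),\qquad K^-(v)=\sum_{k>l}K_{kl}(v).
\]
The sums are finite, and $K^++K^-$ has the same non-zero eigenvalues as $V(A-z)^{-1}$. Let $N_q(v)=(\varkappa\delta)^{1/q}(\varkappa/\delta)^{1/2}\|v\|_{\ell^q}$. Since $\|f_k\|_{L^q(\rho)}\lesssim(\varkappa2^k\delta)^{1/q}(2^k\delta)^{-1/2}$, Lemma \ref{lem:kh} gives
\begin{equation}\label{eq:K1}
\tn{K_{kl}(v)}_q\lesssim2^{-(\frac12-\frac1q)\min(k,l)}N_q(v),\qquad2\le q<\infty .
\end{equation}

Let $w$ be a second sequence, used with the same phases. The products $\zeta_n\zeta_{n'}$, indexed by unordered pairs, are orthonormal. Therefore
\[
\tn{K_{kl}(v)K_{lm}(w)}_2^2\lesssim\varkappa^2\sum_{n,n'}|v_n|^2|w_{n'}|^2|\langle f_l(A)^2e_{n'},e_n\rangle|^2\lesssim\frac{\varkappa^3}{2^l\delta}\|v\|_{\ell^4}^2\|w\|_{\ell^4}^2 .
\]
In the last step we used Schur's test: by Bessel's inequality, the row and column sums of the kernel are at most $\|f_l\|_{L^4(\rho)}^4$. Thus
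\begin{equation}\label{eq:K2}
\tn{K_{kl}(v)K_{lm}(w)}_r\lesssim2^{-\vartheta l}N_{q}(v)N_{q'}(w),\qquad\tfrac1r=\tfrac1q+\tfrac1{q'},
\end{equation}
holds with $\vartheta=\frac12$ if $q=q'=4$. By (\ref{eq:K1}) and H\"older's inequality it holds with $\vartheta=0$ for all $q,q'\in(2,\infty)$. This range is open, so bilinear complex interpolation gives (\ref{eq:K2}) with some $\vartheta>0$ for each such pair. We fix one $\vartheta>0$ which works for $q,q'\in\{2a,2b\}$.

Let $T=\sum_k2^{-\vartheta k/4}\chi_k(A)$ and
\[
\mathcal K=\begin{pmatrix}T^{-1}K^+\\ \frac12T\end{pmatrix}\begin{pmatrix}T&2K^-T^{-1}\end{pmatrix}
=\begin{pmatrix}T^{-1}K^+T&2T^{-1}K^+K^-T^{-1}\\ \frac12T^2&TK^-T^{-1}\end{pmatrix}.
\]
The product of the two factors in the opposite order is $K^++K^-$, so $M(\mathcal K)=M(V(A-z)^{-1})$. Summing (\ref{eq:K1}) over $k,l$, and (\ref{eq:K2}) over $k\le l$ and $m<l$, we find for $q,q'\in\{2a,2b\}$
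\begin{gather*}
\tn{T^{-1}K^+(v)T}_q+\tn{TK^-(v)T^{-1}}_q\lesssim N_q(v),\\
\tn{T^{-1}K^+(v)K^-(w)T^{-1}}_r^r\lesssim\big(N_q(v)N_{q'}(w)\big)^r\le N_q(v)^q+N_{q'}(w)^{q'} .
\end{gather*}
Now split $v=v'+v''$, where $v'$ consists of the entries with $\varkappa|v_n|^2>\delta$. Then $\mathcal K$ is the sum of its lower left entry, whose norm is at most $\frac12$, and eight terms of the above types. We use the exponent $2a$ for $v'$ and $2b$ for $v''$. By (\ref{eq:weyl}), $\EE M(\mathcal K)\lesssim N_{2a}(v')^{2a}+N_{2b}(v'')^{2b}$, which is the assertion.
\end{proof}

For an interval $J$ and $t>0$, let $n(J,t)$ be the number of eigenvalues of $B$ with $\Re\lambda\in J$ and $t<\dist(\lambda,\sigma(A))\le2t$.

\begin{prop}\label{prop:count}
We have
\[
\EE\,n(J,t)\le C_{a,b}\int_{J+[-t,t]}\rho^*(E)\sum_n\EE\,\psi\big(\rho^*(E)|V_n|^2/t\big)\,dE .
\]
\end{prop}

\begin{proof}
Conditioning on the moduli, we may assume that $V_n=v_n\zeta_n$. Choose a maximal $t/6$-separated set of points $w_i$ in the region which defines $n(J,t)$. The open disks of radius $t/6$ around them cover the region. The number of eigenvalues in such a disk is lower semicontinuous under norm convergence. So by Fatou's lemma it suffices to estimate it for finitely supported $v$.

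Let $|z-w_i|\le t/2$ and $|E-\Re w_i|\le t$. Then $\delta=\dist(z,\sigma(A))$ lies between $t/2$ and $5t/2$, and $|E-z|\le7\delta$. Hence Lemma \ref{lem:M} applies with $\varkappa=16\rho^*(E)$. Since $V$ and $e^{i\theta}V$ have the same distribution, Lemma \ref{lem:jensen} bounds the mean number of eigenvalues in the $i$-th disk by a constant times $t\rho^*(E)\sum_n\psi(\rho^*(E)|v_n|^2/t)$. We average this over $|E-\Re w_i|\le t$ and sum over $i$. These intervals have bounded overlap, and the result follows.
\end{proof}

\begin{thm}\label{thm:LT}
For every $p>1$ there is a constant $C_p$, depending only on $p$, such that
\[
\EE\sum_{\lambda\in\sigma_{disc}(B)}\dist(\lambda,\sigma(A))^p\le C_p\int_\mr\rho(E)^{p+1}dE\ \sum_n\EE|V_n|^{2p}.
\]
\end{thm}

\begin{proof}
Choose $1<a<p<b$. Then $\sum_{j\in\mz}2^{jp}\psi(2^{-j}u)\lesssim u^p$. By Proposition \ref{prop:count} with $J=\mr$ and $t=2^j$, the left side is at most a constant times $\int(\rho^*)^{p+1}\sum_n\EE|V_n|^{2p}$. The Hardy--Littlewood maximal theorem concludes the proof.
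\end{proof}

\section{Eigenvalue asymptotics for lattice operators}\label{sec:asym}

In this section $d\ge2$, $(Au)(n)=\sum_{|m-n|=1}u(m)$ on $\ell^2(\mz^d)$, and $(e_n)$ is the standard basis. The spectrum of $A$ is $[-2d,2d]$. Its density of states $\rho$ is the $d$-fold convolution of the arcsine density on $[-2,2]$. It belongs to every $L^r$, $1\le r<\infty$, and is smooth outside the critical energies $-2d,-2d+4,\dots,2d$. We call a compact subinterval of $[-2d,2d]$ \emph{regular} if it contains no critical energy.

Let $B=A+V$ with $V_n=v_n\omega_n$ and $v_n\ge0$. We assume that the $\omega_n$ are independent, identically distributed, bounded and rotation invariant, with $\EE|\omega_n|^2=1$. The basic example is $\omega_n=\zeta_n$. Let $N(J,\delta)$ be the number of eigenvalues with $\Re\lambda\in J$ and $\dist(\lambda,\sigma(A))>\delta$.

\begin{thm}\label{thm:acc}
Let $0<\alpha<\frac12$ and $q=d/(2\alpha)$. Let $\nu\ge0$ be homogeneous of degree $-2\alpha$ on $\mr^d\setminus\{0\}$ and Lipschitz on the unit sphere, with $\nu(0)=0$. If $v_n^2=\nu(n)$, then
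\[
\lim_{\delta\to0}\delta^qN(J,\delta)=\frac{\pi^q}{q+1}\,\big|\{x:\nu(x)>1\}\big|\int_J\rho(E)^{q+1}dE .
\]
The limit holds in $L^1(\PP)$ for every interval $J\subset\mr$, and almost surely if $J$ is regular.
\end{thm}

\begin{thm}\label{thm:weyl}
Let $\nu\ge0$ be Lipschitz on $\mr^d$ with compact support, and let $v_n^2=\delta\nu(n/R)$, where $R\ge\delta^{-1-2\tau}$ for some fixed $\tau>0$. Then, for every $p>1$, in $L^1(\PP)$,
\[
\lim_{\delta\to0}\frac1{\delta^pR^d}\sum_{\lambda\in\sigma_{disc}(B)}\dist(\lambda,\sigma(A))^p=\frac{\pi^p}{p+1}\int_\mr\rho(E)^{p+1}dE\int_{\mr^d}\nu(x)^pdx .
\]
\end{thm}

\begin{rem}
Here $\sum v_n^{2p}\sim\delta^pR^d\int\nu^p$. So the exponent $2p$ in Theorem \ref{thm:LT} cannot be increased, and $C_p\ge\pi^p/(p+1)$.
\end{rem}

The potential of Theorem \ref{thm:acc} also has the form $v_n^2=\delta\nu(n/R)$, with $R=\delta^{-1/(2\alpha)}$. Since $\alpha<\frac12$, it satisfies $R\ge\delta^{-1-2\tau}$ for some $\tau>0$. Both theorems follow from the next statement, in which
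\[
\mathfrak n(E,y)=\int_{\{x:\ \pi\rho(E)\nu(x)>|y|\}}\frac{dx}{2\pi\nu(x)} .
\]

\begin{prop}\label{prop:local}
In the setting of either theorem there is $\kappa>0$ for each regular interval $I$ with the following property. If $\vphi\in C_c^\infty(\mr^2)$ is supported in $I\times(\mr\setminus\{0\})$, then there are numbers $c_\delta$, converging to $\iint\vphi\,\mathfrak n\,dE\,dy$ as $\delta\to0$, such that
\[
\EE\,\Big|R^{-d}\sum_{\lambda\in\sigma_{disc}(B)}\vphi(\Re\lambda,\Im\lambda/\delta)-c_\delta\Big|\lesssim\delta^\kappa .
\]
\end{prop}

The proof needs several lemmas. We fix $I$, $\tau$ and $c\in(0,1)$, take $\delta$ small, and put
\[
\cW=\{E+iy:E\in I,\ c\delta\le y\le\delta/c\},\qquad\ell=\log\tfrac1\delta,\qquad L=\lceil\delta^{-1-\tau}\rceil .
\]
All estimates are uniform in $z=E+iy\in\cW$. For a cube $Q\subset\mz^d$ of side $L$, let $A_Q$ be the operator $A$ on $Q$ with periodic boundary conditions, and let $X_Q=A_Q-z$. The spectral measure $\mu$ of $A_Q$ in $e_n$ does not depend on $n$. The following facts are proved in the appendix.

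\begin{lemma}\label{lem:free}
There is $\kappa_0\in(0,\frac14)$, depending only on $d$ and $I$, such that
\begin{gather}
\int\frac{d\mu(x)}{|x-z|}\lesssim\ell,\qquad\int\frac{d\mu(x)}{|x-z|^2}\lesssim\frac1\delta,\qquad\big\||X_Q|^{-1/2}\big\|_{\ell^2\to\ell^4}\lesssim\delta^{-\frac14+\kappa_0},\label{eq:free1}\\
\frac1{|Q|}\log\frac{\det\bM(t,X_Q)}{|\det X_Q|^2}=2\pi\rho(E)\big(\sqrt{y^2+t^2}-y\big)+O\Big(t^2\ell+\frac\ell L\Big),\quad0\le t\le1.\label{eq:free2}
\end{gather}
\end{lemma}

We set $\eps=\min(\kappa_0/10,\tau/2)$ and $\eta_0=\delta^{1+\eps}$. Then $\eps\le\frac1{40}$ and $\ell/L\lesssim\delta^{1+\eps}$. For $u>0$ let
\begin{equation}\label{eq:f}
f_z(u)=\max_{t\ge0}\Big(2\pi\rho(E)\big(\sqrt{y^2+t^2}-y\big)-\frac{t^2}u\Big)=\frac{(\pi\rho(E)u-y)_+^2}u,
\end{equation}
and let $f_z(0)=0$. The maximum is attained at some $t\le\pi\rho(E)u$, and $0\le f_z'\lesssim1$.

\begin{lemma}\label{lem:upper}
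Let $S_Q=\log\det\bM(\eta_0,X_Q+V)-\log|\det X_Q|^2$, with $V$ restricted to $Q$.
\begin{itemize}
\item[(a)] If $v_n^2\le u\le\delta^{1-\eps/2}$ on $Q$, then $\EE S_Q\le|Q|\big(f_z(u)+C\delta^{1+\eps}\big)$.
\item[(b)] In all cases, $\EE S_Q\lesssim|Q|\delta^{1+\eps}+\ell^2\sum_{n\in Q}v_n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_\eta=(\eta^2+|X_Q|^2)^{-1/4}$, acting on both components. Then $D_\eta\bM(\eta,X_Q)D_\eta$ is unitary. By (\ref{eq:free1}), $\|D_\eta e_n\|^2\lesssim\ell$ and $\|D_\eta\|_{\ell^2\to\ell^4}\lesssim\delta^{-1/4+\kappa_0}$.

For (b), note that $\det\bM(\eta_0,X_Q+V)/\det\bM(\eta_0,X_Q)=\det(I+K)$, where $K$ is a fixed unitary matrix times $D_{\eta_0}\bM(0,V)D_{\eta_0}$. We have $\EE K=0$ and $\EE\|K\|_2^2=2\sum v_n^2\|D_{\eta_0}e_n\|^4$. Now use $\log|\det(I+K)|\le\Re\Tr K+\frac12\|K\|_2^2$ and (\ref{eq:free2}).

We turn to (a). The function $w\mapsto\log(a^2+|b+w|^2)$ is subharmonic, so by (\ref{eq:site}) $\EE S_Q$ increases with each $v_n$. We may thus assume that $v_n^2=u>0$ on $Q$. Let $W_n=\xi_nV_n$, where the $\xi_n$ are further independent variables, equal to $1$ with probability $\theta$ and to $0$ otherwise. For $0\le\theta\le1$ and $\eta\ge\eta_0$ put
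\[
\Psi(\theta,\eta)=|Q|^{-1}\EE\log\det\bM(\eta,X_Q+W),\qquad\bG=\bG(\eta)=\bM(\eta,X_Q+W)^{-1}.
\]

\emph{Step 1: bounds on $\bG$.} Let $\eta_1=\delta^{1-\eps}$ and $D=D_{\eta_1}$. Lemma \ref{lem:kh} gives
\[
\tn{DWD}_k\lesssim|Q|^{1/k}(u\ell/\eta_1)^{1/2}\le|Q|^{1/k}\delta^{\eps/4}\ell^{1/2}
\]
for every $k\ge2$. Hence $\|DWD\|\le\frac12$ outside an event of probability $O(\delta^\infty)$. Since always $\|\bG\|\le1/\eta_0$, that event contributes $O(\delta^\infty)$ to the moments below, and we work on its complement.

For $\eta\ge\eta_1$ a Neumann series shows that $\|D^{-1}\bG(\eta)D^{-1}\|\le2$. For $\eta<\eta_1$ we use
\[
\bG(\eta)=\bG(\eta_1)+\bG(\eta_1)\big[(\eta_1-\eta)+(\eta_1-\eta)^2\bG(\eta)\big]\bG(\eta_1)
\]
and $\|D\|^2\le1/\eta_1$. In both cases $\|D^{-1}\bG D^{-1}\|\lesssim\eta_1/\eta_0=\delta^{-2\eps}$. It follows that
\begin{equation}\label{eq:G}
\|\bG_{nm}\|\lesssim\delta^{-3\eps},\qquad\sum_m\big(\|\bG_{nm}\|^4+\|\bG_{mn}\|^4\big)\lesssim\delta^{-8\eps}\ell^2\delta^{-1+4\kappa_0}\lesssim\delta^{-1+31\eps}.
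\end{equation}

\emph{Step 2: concentration.} A superscript $(m)$ means that $W_m$ is replaced by $0$. With $\bW_m=\left(\begin{smallmatrix}0&W_m\\-\overline{W_m}&0\end{smallmatrix}\right)$ we have
\[
\bG^{(m)}_{nn}-\bG_{nn}=\bG_{nm}\bW_m(I-\bG_{mm}\bW_m)^{-1}\bG_{mn}.
\]
As $\|\bG_{mm}\bW_m\|\lesssim\delta^{1/2-4\eps}$, the norm of this matrix is $\lesssim\sqrt u\,\|\bG_{nm}\|\|\bG_{mn}\|$. The Efron--Stein inequality and (\ref{eq:G}) give $\Var g_n\lesssim\delta^{30\eps}$. Taking $m=n$, we get $\|\bG^{(n)}_{nn}\|\lesssim\delta^{-3\eps}$ and $\EE(g_n^{(n)}-g_n)^2\lesssim\delta^{1-13\eps}\le\delta^{27\eps}$. Since $0<\EE g_n\lesssim\delta^{-3\eps}$, we conclude that
\begin{equation}\label{eq:conc}
\EE\,(g_n^{(n)})^2\le(\EE g_n)^2+C\delta^{10\eps}.
\end{equation}

\emph{Step 3: a differential inequality.} By translation invariance and (\ref{eq:site}), we have $\partial_\eta\Psi=2\EE g_n$ and $\partial_\theta\Psi=\EE\log(1+x)$, where
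\[
x=2\Re(\overline hV_n)+(g^2+|h|^2)|V_n|^2,\qquad g=g_n^{(n)},\quad h=h_n^{(n)} .
\]
The variable $V_n$ is rotation invariant and independent of $g$ and $h$. Thus $\EE x=u\EE(g^2+|h|^2)$ and $\EE x^2\ge2u\EE|h|^2$. Also $\EE|x|^3\lesssim\delta^{3/2-12\eps}\le\delta^{1+\eps}$. From $\log(1+x)\le x-x^2/2+x^3/3$ and (\ref{eq:conc}) we obtain
\[
\partial_\theta\Psi\le\frac u4(\partial_\eta\Psi)^2+C\delta^{1+\eps}.
\]

\emph{Step 4: integration.} We solve $\eta'(\theta)=-\frac u2\partial_\eta\Psi(\theta,\eta(\theta))$ backwards from $\eta(1)=\eta_0$. The function $\Psi$ is smooth and $0<\partial_\eta\Psi\lesssim\delta^{-3\eps}$. So the solution exists on $[0,1]$, and $\eta_0\le\eta(\theta)\lesssim\delta^{1-4\eps}$. Along it,
\[
\frac d{d\theta}\Psi(\theta,\eta(\theta))\le-\frac{\eta'(\theta)^2}u+C\delta^{1+\eps}.
\]
With $t=\eta(0)-\eta_0$, the Cauchy--Schwarz inequality yields
\[
\Psi(1,\eta_0)\le\Psi(0,\eta_0+t)-t^2/u+C\delta^{1+\eps}.
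\]
The main term in (\ref{eq:free2}) is Lipschitz in $t$, so (a) follows from (\ref{eq:free2}) and (\ref{eq:f}).
\end{proof}

The next lemma is trivial if $|\omega_n|=1$.

\begin{lemma}\label{lem:hom}
If $0\le t\lesssim\delta^{1-\eps/2}$ and $s_n=t|\omega_n|^2$, then
\[
\EE\log\det\bM(s,X_Q)\ge\log\det\bM(t,X_Q)-C|Q|\delta^{1+\eps}.
\]
\end{lemma}

\begin{proof}
For any diagonal $s$ with $0\le s\lesssim\delta^{1-\eps/2}$, the inverse of $\bM(s,X_Q)$ is $\bG=\bG_0-\bG_0(s-s\bG s)\bG_0$, where $\bG_0=\bM(0,X_Q)^{-1}$. By (\ref{eq:inv}), $\|s-s\bG s\|\lesssim\delta^{1-\eps}$, and so $\|\bG_{nn}\|\lesssim\delta^{-\eps}$ by (\ref{eq:free1}). Hence $\partial_{s_n}^2\log\det\bM=-\Tr(\bG_{nn}^2)=O(\delta^{-2\eps})$. We replace the variables $t|\omega_n|^2$ by their mean $t$, one at a time. By Taylor's formula, each step changes the expectation by $O(\delta^{2-3\eps})$.
\end{proof}

Now let $\Lambda$ be a finite union of disjoint cubes $Q$ of side $L$, and let $v_n\lesssim1$. We write $V=\Vi+\Vo$ with $\Vi=1_\Lambda V$. Let $\cE$ be the event that
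\[
\big\||A-z|^{-1/2}\Vo|A-z|^{-1/2}\big\|\le\tfrac12\qquad\text{for all }z\in\cW .
\]
On $\cE$ we have $\|(A+w\Vo-z)^{-1}\|\le2/y$ for $|w|\le1$. The eigenvalues of $B$ in $\cW$ are then the zeroes of
\[
F(z)=\det\big(I+\Vi(A+\Vo-z)^{-1}\big).
\]

\begin{lemma}\label{lem:pot}
Divide the cubes into good and bad ones, in any way such that $v_n^2\le\delta^{1-\eps/2}$ on the good cubes. Then
\[
\EE\,1_\cE\Big|\log|F(z)|^2-\sum_{n\in\Lambda}f_z(v_n^2)\Big|\lesssim\Err,
\]
where
\[
\Err=\delta^{1+\eps}|\Lambda|+\sum_{Q\ \rm good}|Q|\big(\max_Qv^2-\min_Qv^2\big)+\ell^2\sum_{Q\ \rm bad}\ \sum_{n\in Q}v_n^2 .
\]
\end{lemma}

\begin{proof}
Let $Z=\log|F(z)|^2-\sum_\Lambda f_z(v_n^2)$. Since $|Z|=2Z_+-Z$, it suffices to show that $\EE1_\cE Z_+\lesssim\Err$ and $\EE1_\cE Z\ge-C\,\Err$. Let $X=\bigoplus_QX_Q$ on $\ell^2(\Lambda)$, and let $r$ be the number of sites on the faces of the cubes. Then $r\ell\lesssim|\Lambda|\ell/L\lesssim\Err$.

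\emph{Upper bound.} On $\cE$, let $G$ be the compression of $(A+\Vo-z)^{-1}$ to $\ell^2(\Lambda)$. At a site of $\Lambda$ which is not on a face, the rows of $X$ and of $A+\Vo-z$ coincide. Hence $XG=I+\Theta$, where $\operatorname{rank}\Theta\le r$ and $\|\Theta\|\lesssim1/\delta$, and
\[
F(z)=\det(I+G\Vi)=\det(X+\Vi+\Theta\Vi)/\det X .
\]
We factor out $(\eta_0^2+|X+\Vi|^2)^{1/2}$ on the right and apply (\ref{eq:rank}). This gives
\[
\log|F(z)|^2\le S+Cr\ell,\qquad S=\sum_QS_Q .
\]
By Lemma \ref{lem:upper}, $\EE S\le\sum_\Lambda f_z(v_n^2)+C\,\Err$. By (\ref{eq:rank}), replacing one $V_n$ by $0$ changes $S$ by $O(\ell)$. So the Efron--Stein inequality gives $\EE|S-\EE S|\lesssim|\Lambda|^{1/2}\ell\le|\Lambda|\ell/L$, where we used $|\Lambda|\ge L^2$. Thus $\EE1_\cE Z_+\lesssim\Err$.

\emph{Lower bound.} On $\cE$, the function $w\mapsto\log|\det(I+\Vi(A+w\Vo-z)^{-1})|$ is subharmonic near $|w|\le1$. Both $\cE$ and the distribution of $\Vo$ are invariant under $\Vo\mapsto e^{i\theta}\Vo$, and $\Vi$ is independent of $\Vo$. Therefore
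\[
\EE\,1_\cE\log|F(z)|^2\ge\PP(\cE)\,\EE\log|F_0|^2,\qquad F_0=\det\big(I+\Vi(A-z)^{-1}\big).
\]
The compression of $(A-z)^{-1}$ to $\ell^2(\Lambda)$ is the inverse of the Schur complement
\[
Y=A_{\Lambda\Lambda}-z-A_{\Lambda\Lambda^c}(A_{\Lambda^c\Lambda^c}-z)^{-1}A_{\Lambda^c\Lambda},
\]
so $F_0=\det(Y+\Vi)/\det Y$. We have $Y=Y^t$, $\Im Y\le-y$, $\|Y\|\lesssim1/\delta$ and $\operatorname{rank}(Y-X)\le r$.

Let $u_Q=\min_Qv^2$ on good cubes and $u_Q=0$ on bad ones. Let $t_Q$ be the maximizer in (\ref{eq:f}) for $u=u_Q$, with $t_Q=0$ if $u_Q=0$. We condition on the moduli $|\omega_n|$ and apply Lemma \ref{lem:lower} with $w_n=v_n|\omega_n|$ and $s_n=t_Q|\omega_n|^2$ for $n\in Q$. This gives
\[
\EE\log|F_0|^2\ge\EE\log\frac{\det\bM(s,Y)}{\det\bM(0,Y)}-\sum_{u_Q>0}|Q|\frac{t_Q^2}{u_Q}.
\]
By (\ref{eq:inv}) and (\ref{eq:rank}), we may replace $Y$ by $X$ at the cost $O(r\ell)$. The determinants then factorize over the cubes. Lemma \ref{lem:hom}, (\ref{eq:free2}) and (\ref{eq:f}) give
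\[
\EE\log|F_0|^2\ge\sum_Q|Q|f_z(u_Q)-C\delta^{1+\eps}|\Lambda|\ge\sum_{n\in\Lambda}f_z(v_n^2)-C\,\Err .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Since $V$ and $\overline V$ have the same distribution, we may assume that $\vphi$ is supported in $I\times(c,1/c)$. We tile $\mz^d$ by cubes of side $L$. Note that $L/R\lesssim\delta^\tau$.

In the setting of Theorem \ref{thm:weyl}, let $\Lambda$ be the union of the cubes which meet the support of $v$. All of them can be taken as good, $\Vo=0$, and $\Err\lesssim\delta^{1+\eps}R^d$.

In the setting of Theorem \ref{thm:acc}, let $\beta=\eps/(2d)$. Let $\Lambda$ be the union of the cubes which meet $\{|n|\le R\delta^{-\beta}\}$, and call a cube bad if it meets $\{|n|\le R\delta^\beta\}$. Then $|\Lambda|\lesssim R^d\delta^{-\eps/2}$. On a good cube, $v^2\le C\delta^{1-\beta}\le\delta^{1-\eps/2}$, and the oscillation of $v^2$ is $\lesssim\delta^{1+\tau-2\beta}\le\delta^{1+\eps}$. The sum of $v_n^2$ over the bad cubes is $\lesssim(R\delta^\beta)^{d-2\alpha}\le\delta^{1+\beta}R^d$. Thus $\Err\lesssim\delta^{1+\beta/2}R^d$. Moreover, Lemma \ref{lem:kh} gives for $k>d/\alpha$
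\[
\tn{\,|A-z|^{-1/2}\Vo|A-z|^{-1/2}}_k\lesssim(R\delta^{-\beta})^{d/k}\delta^{\alpha\beta}\ell^{1/2}.
\]
So for fixed $z$ this operator has norm greater than $\frac14$ with probability $O(\delta^\infty)$. Its norm changes by a factor of at most $2$ when $z$ moves within $\cW$ by at most $c\delta$. A net of $O(1/\delta)$ points now shows that $\PP(\cE^c)=O(\delta^\infty)$. By (\ref{eq:han}), the number of eigenvalues in $\cW$ is always bounded by a power of $1/\delta$. Hence $\cE^c$ can be neglected.

In both settings we have, on $\cE$,
\[
\sum_\lambda\vphi(\Re\lambda,\Im\lambda/\delta)=\frac1{4\pi\delta}\iint\log|F(E+i\delta y)|^2\,(\vphi_{yy}+\delta^2\vphi_{EE})\,dE\,dy .
\]
Define $R^dc_\delta$ by replacing $\log|F|^2$ with $\sum_\Lambda f_z(v_n^2)$ in this formula. Lemma \ref{lem:pot} gives the asserted estimate, with $\kappa=\eps/(4d)$. Finally, $\delta^{-1}R^{-d}\sum_\Lambda f_{E+i\delta y}(v_n^2)$ is a Riemann sum which converges boundedly to
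\[
\int_{\mr^d}\frac{(\pi\rho(E)\nu(x)-y)_+^2}{\nu(x)}\,dx ,
\]
because the integrand is continuous for $x\ne0$, is $O(\nu(x))$, and vanishes outside a fixed ball. The second derivative of this integral with respect to $y$ is $4\pi\mathfrak n(E,y)$. This identifies the limit of $c_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
Denote the asserted limit by $m(J)$. Since $|\{\nu>u\}|=u^{-q}|\{\nu>1\}|$,
\[
\int_J\int_{|y|>t}\mathfrak n\,dy\,dE=\int_J\int_{\mr^d}\rho(E)\Big(1-\frac t{\pi\rho(E)\nu(x)}\Big)_+dx\,dE=t^{-q}m(J).
\]
Let $J$ be regular. We approximate the indicator function of $J\times\{1<|y|\le2\}$ from above and below by smooth functions. As $R^d=\delta^{-q}$, Proposition \ref{prop:local} shows that
\begin{equation}\label{eq:window}
\delta^qn(J,\delta)\to(1-2^{-q})\,m(J)
\end{equation}
in $L^1(\PP)$. Along $\delta_j=e^{-\sqrt j}$ the errors in Proposition \ref{prop:local} are summable, so there the convergence is almost sure for each $\vphi$. Since $\delta_{j+1}/\delta_j\to1$, the same approximation, made at the scale $\delta_j$ for $\delta_{j+1}<\delta\le\delta_j$, gives (\ref{eq:window}) almost surely.

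We have $\#\{n:v_n^2>u\}\lesssim u^{-q}$. So Proposition \ref{prop:count} with $1<a<q<b$ gives, for every interval $J$ and every $t>0$,
\[
t^q\,\EE\,n(J,t)\lesssim\int_{J+[-t,t]}\rho^*(E)^{q+1}dE<\infty .
\]
Thus small neighbourhoods of the critical energies contribute arbitrarily little, and (\ref{eq:window}) holds in $L^1(\PP)$ for every interval. It remains to write $N(J,\delta)=\sum_{k\ge0}n(J,2^k\delta)$ and to use dominated convergence. This is allowed because $t^qn(J,t)$ is bounded in $L^1(\PP)$ and, for regular $J$, almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
We apply Theorem \ref{thm:LT} with one exponent in $(1,p)$ and one greater than $p$. It follows that the eigenvalues with $\dist(\lambda,\sigma(A))\notin[c\delta,\delta/c]$ contribute to the mean of the normalized sum an amount which tends to $0$ with $c$, uniformly in $\delta$. For fixed $c$, Proposition \ref{prop:count} shows in the same way that small neighbourhoods of the critical energies are negligible. By Proposition \ref{prop:local}, the limit is therefore
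\[
\iint|y|^p\mathfrak n\,dE\,dy=\iint\frac{(\pi\rho(E)\nu(x))^{p+1}}{(p+1)\pi\nu(x)}\,dE\,dx .\qedhere
\]
\end{proof}

\section{Mean eigenvalue estimates for unbounded operators}\label{sec:unbounded}

Let $d\ge1$ and $\gamma>0$, with $\gamma\ge\frac12$ if $d=1$. Put $p=\gamma+d/2$. For $V\in L^p(\mr^d)$, the operator $H_\theta=-\Delta+e^{i\theta}V$ is defined as a form sum. Its eigenvalues in $\mc\setminus[0,\infty)$ are the zeroes of ${\det}_{\lceil p\rceil}(I+e^{i\theta}K(z))$, with the same multiplicities, where $K(z)=V|V|^{-1/2}(-\Delta-z)^{-1}|V|^{1/2}$. See \cite[Sections 3 and 4]{F}.

\begin{thm}\label{thm:cont}
For every $s>d/2$ there is $C=C(d,\gamma,s)$ such that
\[
\int_0^{2\pi}\sum_{\lambda\in\sigma_{disc}(H_\theta)}\frac{\dist(\lambda,[0,\infty))^{\gamma+s}}{|\lambda|^s}\,d\theta\le C\int_{\mr^d}|V|^pdx .
\]
\end{thm}

\begin{proof}
Write $z=re^{i\phi}$ with $0<|\phi|\le\pi$, and $\dist(z,[0,\infty))=\kappa r$. Then $\kappa$ is comparable to $|\phi|$. Lemma \ref{lem:jensen}, applied on a Whitney covering of $\mc\setminus[0,\infty)$, bounds the left side by a constant times
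\begin{equation}\label{eq:polar}
\int_{-\pi}^\pi\kappa^{\gamma+s-2}\,\Phi(\phi)\,d\phi,\qquad\Phi(\phi)=\int_0^\infty r^{\gamma-1}M(K(re^{i\phi}))\,dr .
\end{equation}

Suppose first that $p>1$, and choose $\max(1,d/2)<a<p<b$. With $D=(-\Delta-z)^{-1/2}$ we have $M(K(z))=M(DVD)$. For $q\in\{a,b\}$ the Kato--Seiler--Simon inequality gives
\[
\|DWD\|_q^q\lesssim\int\frac{d\xi}{||\xi|^2-z|^q}\int|W|^qdx\lesssim\kappa r^{d/2}\int\Big(\frac{|W|}{\kappa r}\Big)^qdx .
\]
We split $V$ at the height $\kappa r$ and use (\ref{eq:weyl}). This yields $M(K(z))\lesssim\kappa r^{d/2}\int\psi(|V|/\kappa r)\,dx$. Hence $\Phi\lesssim\kappa^{1-p}\int|V|^p$, and (\ref{eq:polar}) converges because $s>d/2$.

There remains the case $d=1$, $\gamma=\frac12$. Let $k=\sqrt r$, and let $t$ run through the $m\lesssim\log(2/\kappa)$ powers of $2$ in $[\kappa,1]$. Since $|\xi^2-z|\gtrsim|\xi^2-k^2|+\kappa k^2$,
\[
\frac1{|\xi^2-z|}\le C\sum_t\sum_\pm\frac t{(\xi\pm k)^2+t^2k^2}.
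\]
Let $\mathcal N(u)$ be the number of eigenvalues of $|V|^{1/2}|-\Delta-z|^{-1}|V|^{1/2}$ which exceed $u$. By the inequalities of Weyl and Horn, $M(K(z))\le\int_1^\infty\mathcal N(u)\,du/u$. Multiplication by $e^{\pm ikx}$ removes the shifts of $\xi$ and commutes with $V$. So by Ky Fan's inequality and the Birman--Schwinger principle,
\[
\mathcal N(u)\le2\sum_t\#\big\{\text{eigenvalues of }-\Delta-2Cmt\,u^{-1}|V|\text{ below }-t^2k^2\big\}.
\]
Weidl's theorem \cite{W} states that the negative eigenvalues of $-\Delta-U$ on the line satisfy $\sum|E_j|^{1/2}\lesssim\int U$ for $U\ge0$. Hence the integral of each summand over $k>0$ is $\lesssim mu^{-1}\int|V|$. It follows that $\Phi\lesssim m^2\int|V|$, and (\ref{eq:polar}) converges because $s>\frac12$.
\end{proof}

\section{A counterexample}\label{sec:counter}

As $\alpha$ increases to $\frac12$, the exponent $q$ in Theorem \ref{thm:acc} decreases to $d$. We show that the accumulation exponent then drops to at most $1$. In particular, Theorem \ref{thm:acc} is false for $\frac12<\alpha<\frac d2$. The argument follows the lines of \cite{Bo,CM1}.

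\begin{prop}
Let $V$ be as in Theorem \ref{thm:acc}, but with $\alpha>\frac12$, and let $J$ be regular. Then almost surely $N(J,\delta)=O(\delta^{-r})$ for every $r>1$.
\end{prop}

\begin{proof}
Define $\cW$ with $c=\frac14$ and a regular interval $I$ which contains $J$ in its interior. Let $E\in I$ and let $t$ be small. The set $\{\xi:|2\sum\cos\xi_j-E|\le t\}$ splits into $d$ pieces such that $|\sin\xi_j|\gtrsim1$ on the $j$-th piece. This piece meets every line in the direction $\xi_j$ in a set of measure $O(t)$. If $\hat u$ is supported in it, then the Plancherel and Cauchy--Schwarz inequalities give $\sum_{n_j=m}|u(n)|^2\lesssim t\|u\|^2$ for each $m$. Thus $\|1_{|n|\le T}1_{[E-t,E+t]}(A)\|^2\lesssim Tt$ for all $T\ge1$ and $t>0$. With $D=|A-z|^{-1/2}$, it follows that $\|1_{|n|\le T}D\|^2\lesssim T\ell$.

Fix $\beta>0$, and define $\Vi$, $\Vo$ and $\cE$ with $\Lambda=\{|n|\le\delta^{-\beta}\}$. Let $\vo=1_{\Lambda^c}v$. A dyadic decomposition gives $\|\vo D\|^2\lesssim\delta^{\beta(2\alpha-1)}\ell$. Also $\|\vo D\|_{2d}\lesssim\delta^{-1/2}$, because $v\in\ell^{2d}$. The first bound in Lemma \ref{lem:kh} now yields
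\[
\EE\|D\Vo D\|_k^k\lesssim\ell^k\,\delta^{\beta(\alpha-1/2)(k-2d)-d},\qquad k\ge2d .
\]
As before, $\PP(\cE^c)=O(\delta^\infty)$.

On $\cE$ we have $M(\Vi(A+\Vo-z)^{-1})\lesssim|\Lambda|\ell$ for $z\in\cW$. We apply Lemma \ref{lem:jensen} on $O(1/\delta)$ disks of radius $\delta/6$, rotating only $\Vi$. The mean number of eigenvalues in $J+i(\delta,2\delta]$, restricted to the event $\cE$, is then $\lesssim\delta^{-1-d\beta}\ell$. The lower half-plane is treated in the same way. Since $\beta$ is arbitrary, Markov's inequality and the Borel--Cantelli lemma along $\delta=2^{-j}$ conclude the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:free}]
In one dimension the eigenvalues of $A_Q$ are $2\cos(2\pi j/L)$. So the distribution functions of $\mu$ and $\rho\,dx$ differ by $O(1/L)$, uniformly on $\mr$. This property is preserved by $d$-fold convolution. As $\rho$ is bounded near $I$ and $1/L\le\delta$, we obtain $\mu([E-t,E+t])\lesssim t$ for $t\ge\delta$. This gives the first two bounds in (\ref{eq:free1}).

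The left side of (\ref{eq:free2}) equals $\int\log(1+t^2/|x-z|^2)\,d\mu(x)$. The integrand has total variation $O(\ell)$, so replacing $d\mu$ by $\rho(x)dx$ costs $O(\ell/L)$. Replacing $\rho(x)$ by $\rho(E)$ then costs at most
\[
t^2\int_\mr\frac{|\rho(x)-\rho(E)|}{|x-z|^2}\,dx\lesssim t^2\ell .
\]
Finally, $\int_\mr\log(1+t^2/|x-z|^2)\,dx=2\pi(\sqrt{y^2+t^2}-y)$.

It remains to prove the $\ell^4$ bound. Let $I'$ be a regular interval which contains $I$ in its interior. For $x\in I'$ the surface $\{\xi:2\sum\cos\xi_j=x\}$ is analytic, and it contains no open piece of a hyperplane. Otherwise, after relabelling the coordinates, we would have
\[
\sum_{j<d}\cos\xi_j+\cos(a+b\cdot\xi')=x/2\qquad\text{for all }\xi'\in\mr^{d-1}.
\]
Comparing frequencies gives $d=2$ and $x=0$, which is a critical energy. So these surfaces are of finite type, and the Fourier transforms of smooth densities on them are $O(|n|^{-\kappa_1})$ for some $\kappa_1\in(0,1]$, see \cite[Chapter VIII, \S3.2]{St}. By compactness, the bound is uniform in $x\in I'$.

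Let $\chi\in C_c^\infty(\mr)$ with $\chi\ge1_{[-1,1]}$, and let $\delta\le t\le t_0$ for a small constant $t_0$. By the coarea formula, the convolution kernel of $\chi((A-E)/t)$ is $O(t(1+|n|)^{-\kappa_1})$. By integration by parts it is also $O((t|n|)^{-m})$ for every $m$. The kernel $k$ of $P=\chi((A_Q-E)/t)$ is its periodization, and $tL\ge\delta^{-\tau}$. Hence $|k(n)|\lesssim t(1+|n|)^{-\kappa_1}$, where $|n|$ is now the distance on the torus.

Let $T=t^{-1/(2d)}$, and split $P=P'+P''$ according to $|n|\le T$ and $|n|>T$. By Young's inequality, $\|P'\|_{\ell^{4/3}\to\ell^4}\lesssim tT^{d/2}=t^{3/4}$ and $\|P'\|\lesssim1$. Thus $\|P''\|\lesssim1$, while $\|P''\|_{\ell^1\to\ell^\infty}\lesssim tT^{-\kappa_1}$. By interpolation, with $\kappa_0=\kappa_1/(8d)$,
\[
\|1_{[E-t,E+t]}(A_Q)\|_{\ell^2\to\ell^4}^2\le\|P\|_{\ell^{4/3}\to\ell^4}\lesssim t^{\frac12+2\kappa_0}.
\]
For $t>t_0$ this bound on the projection is trivial. Summing over $t=2^j\delta$, $j\ge0$, we obtain
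\[
\big\||X_Q|^{-1/2}\big\|_{\ell^2\to\ell^4}\lesssim\sum_tt^{-\frac12}\,t^{\frac14+\kappa_0}\lesssim\delta^{-\frac14+\kappa_0}.\qedhere
\]
\end{proof}

\end{document}
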